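\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}

\title{Exact Planar Distance Oracles with Constant Query Time,\\ without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fredslund-Hansen, Mozes and Wulff-Nilsen proved that the distances of an undirected unweighted planar graph on $n$ vertices can be stored in $O(n^{5/3+\varepsilon})$ space and retrieved in $O(\log(1/\varepsilon))$ time. We give a short self-contained proof, with $O(n^{5/3})$ space and $O(1)$ time. Earlier proofs rest on $r$-divisions with few holes. Ours needs only an arbitrary spanning tree, and uses no separator theorem, no VC-dimension and no recursion.
\end{abstract}

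\section{Introduction}

An exact \emph{distance oracle} for a graph is a data structure that receives two vertices and returns the distance between them. The distance matrix does this in constant time and quadratic space. For planar graphs, oracles based on Voronoi diagrams reduce the space to $n^{1+o(1)}$, but their query time is polylogarithmic~\cite{CDW17,GMWW18,CGMW19,LP21}.

The first oracle with both constant query time and truly subquadratic space is due to Fredslund-Hansen, Mozes and Wulff-Nilsen~\cite{FMW20}. Their main theorem gives, for undirected unweighted planar graphs and every $\varepsilon>0$, space $O(n^{5/3+\varepsilon})$ and query time $O(\log(1/\varepsilon))$. The proof works with \emph{patterns}~\cite{WN13,LP19}, which are vectors of distances from a vertex to the vertices of a face, taken up to an additive constant. It combines a recursive $r$-division with the theorem of Li and Parter~\cite{LP19} that a face of length $k$ has $O(k^3)$ patterns. Fredslund-Hansen, Mozes and Weimann~\cite{FMW26} recently improved this bound to $O(k^2)$, as conjectured in~\cite{MWW22}. They attribute the proof to GPT 5.6-Sol, and note that the bound also follows from work of Leclerc and Zelevinsky~\cite{LZ98}. With the new bound, the non-recursive oracle of~\cite{FMW20} takes $O(n^{5/3})$ space and the recursive one takes $O(n^{3/2+\varepsilon})$.

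That non-recursive oracle, analyzed with~\cite{FMW26}, is the simplest earlier proof we know of the main theorem of~\cite{FMW20}. Its heaviest ingredient is the $r$-division with few holes~\cite{KMS13}, which requires a cycle separator theorem and a recursion that controls vertices, boundary vertices and holes simultaneously. To apply it, one triangulates the graph with artificial edges and later removes them. The oracle must then record which hole contains each vertex, and treat pairs within a region separately. Chan et al.~\cite{CCG25} avoid separators, for a much wider class of graphs, but obtain polylogarithmic query time and a space exponent close to $2$.

\paragraph{Our results and techniques.}
We show that the $r$-division, and all the work that comes with it, can be dropped. We prove the following from first principles. It implies the main theorem of~\cite{FMW20} for all $\varepsilon$ at once.

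\begin{Thm}\label{thm:main}
Every undirected unweighted planar graph on $n$ vertices has an exact distance oracle with $O(n^{5/3})$ space and $O(1)$ worst-case query time.
\end{Thm}

To build the oracle, list the columns of the distance matrix along an Euler tour of any spanning tree, and cut the matrix into strips of about $r=n^{1/3}$ columns. In each strip, set the first column aside, subtract it from every column, and store each distinct row once. The construction never looks at an embedding.

This works because the quadratic pattern bound holds for \emph{every walk} in a planar graph, not just for faces (Lemma~\ref{lem:walk}). Indeed, the vertices of a walk of length $r$ are spanned by a tree with at most $r$ edges, and cutting the plane along this tree creates a face of length at most $2r$. So each strip has only $O(r^2)$ distinct rows. It does not matter how many vertices of the walk have neighbors elsewhere, or how the rest of the graph is arranged around it.

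Our contribution is this route to the theorem; the space bounds already follow from~\cite{FMW20,FMW26}. The ingredients have the following sources. Storing an offset and a pointer to a pattern, and recovering distances from a facial pattern by a minimum, come from~\cite{LP19,FMW20}. Lemma~\ref{lem:cross} is the usual crossing-paths argument (cf.~\cite{LP19,MWW22}). Lemma~\ref{lem:face} is the bound of~\cite{FMW26}, and its proof uses their idea of identifying the place where two patterns diverge by its position and height. We recast that idea as an extremal argument on the distances themselves. This costs a constant factor, and dispenses with the edge subdivision, the binary encoding, the forbidden configuration and the trie. Cutting along a tree is standard (see~\cite{Klein06}), and Soko{\l}owski~\cite{Sok21} used it to count bounded-radius distance profiles. Encoding distances by their differences along a spanning tree is familiar from general graphs~\cite{FNV10,AGHP16}.

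The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:oracle}. Section~\ref{sec:recursive} is a supplement, showing that the same approach also recovers the $O(n^{3/2+\varepsilon})$ bound.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and unweighted, and $d_H(u,v)$ is the distance between $u$ and $v$ in a graph $H$. The length of a walk is its number of steps. Space is measured in words of $\Theta(\log n)$ bits on a RAM. We may assume that the input graph $G$ is simple and connected and has $n\ge2$ vertices: otherwise, discard loops and parallel edges, record the component of each vertex, and treat the components separately.

\paragraph{Faces.}
We use the following consequence of the Jordan curve theorem. If distinct vertices $a,b,c,d$ appear in this order on a cycle bounding a face of a plane graph, then every $a$--$c$ walk shares a vertex with every $b$--$d$ walk.

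\paragraph{Euler tours and cutting.}
An \emph{Euler tour} of a tree with $m\ge1$ edges is a closed walk of length $2m$ that traverses each edge once in each direction.

Fix a plane embedding of $G$, and let $T$ be a subtree of $G$ with $m\ge 1$ edges. To \emph{cut $G$ along $T$}, widen $T$ into a thin empty disc (Figure~\ref{fig:cut}). Each edge of $T$ splits into two copies, one on each side. Each vertex of $T$ splits into one copy for each corner between cyclically consecutive edges of $T$ at that vertex; a leaf has one corner. An edge outside $T$ that entered a vertex of $T$ through some corner now ends at the copy for that corner.

The result is a connected plane graph $H$ in which the copies form a cycle $c_0,\dots,c_{2m-1}$ that bounds a face. (For $m=1$ this cycle consists of two parallel edges.) Let $\pi:V(H)\to V(G)$ send each copy to its original and fix all other vertices. Then $\pi$ is onto and maps edges to edges.

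\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\node[v] (a) at (0,0) {};
\node[v] (b) at (1.5,0) {};
\node[v] (c) at (3,0) {};
\node[v] (y) at (0.6,1.1) {};
\node[v] (z) at (2.4,-1.1) {};
\draw[line width=2pt] (a)--(b)--(c);
\draw (a)--(y)--(b) (b)--(z)--(c);
\draw[->] (3.8,0)--(4.8,0);
\begin{scope}[xshift=6.2cm]
\fill[black!12] (0,0)--(1.5,0.35)--(3,0)--(1.5,-0.35)--cycle;
\node[v,label=left:$c_0$] (c0) at (0,0) {};
\node[v,label=above right:$c_1$] (c1) at (1.5,0.35) {};
\node[v,label=right:$c_2$] (c2) at (3,0) {};
\node[v,label=below left:$c_3$] (c3) at (1.5,-0.35) {};
\node[v] (yy) at (0.6,1.1) {};
\node[v] (zz) at (2.4,-1.1) {};
\draw[line width=2pt] (c0)--(c1)--(c2)--(c3)--(c0);
\draw (c0)--(yy)--(c1) (c3)--(zz)--(c2);
\end{scope}
\end{tikzpicture}
\caption{Cutting along a tree with two edges (bold) creates a face of length four (shaded).}
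\label{fig:cut}
\end{figure}

\section{Patterns}\label{sec:patterns}

\begin{Def}[Pattern]
Let $W=(w_0,\dots,w_r)$ be a walk in a connected graph $H$. The \emph{pattern} of a vertex $u$ on $W$ is the vector $p$ with
\[
p[i]=d_H(u,w_i)-d_H(u,w_0)\qquad(0\le i\le r).
\]
The \emph{patterns of $W$} are the distinct vectors obtained as $u$ ranges over all of $V(H)$.
\end{Def}

These are the prefix sums of the vectors called patterns in~\cite{FMW20}. Note that $p[0]=0$ and $|p[i+1]-p[i]|\le1$, so $|p[i]|\le i$.

\paragraph{Patterns of a face.}
In the next two lemmas, $H$ is a connected plane graph, and the walk $C=(c_0,\dots,c_{k-1})$ lists in order the distinct vertices of a cycle that bounds a face of $H$.

\begin{Lem}\label{lem:cross}
Let $p,q$ be patterns of $C$, and let $0<j<i<k-1$. If $p[i]=q[i]$, then $p[j]-q[j]$ and $p[i+1]-q[i+1]$ are neither both positive nor both negative.
\end{Lem}

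\begin{proof}
By symmetry, suppose both are positive. Let $p$ and $q$ be the patterns of $u$ and $v$, and put
\[
\varphi(x)=\bigl(d_H(u,x)-d_H(u,c_0)\bigr)-\bigl(d_H(v,x)-d_H(v,c_0)\bigr).
\]
Then $\varphi$ is zero at $c_0,c_i$ and positive at $c_j,c_{i+1}$. A step along a shortest path towards $u$ lowers the distance to $u$ by one and the distance to $v$ by at most one, so it does not increase $\varphi$. Likewise, a step towards $v$ does not decrease $\varphi$. Hence there is a $c_0$--$c_i$ walk through $u$ on which $\varphi\le0$, and a $c_j$--$c_{i+1}$ walk through $v$ on which $\varphi>0$. These walks are disjoint, although $c_0,c_j,c_i,c_{i+1}$ appear in this order around a face. This is a contradiction.
\end{proof}

\begin{Lem}[cf.~\cite{FMW26}]\label{lem:face}
$C$ has at most $6k^2$ patterns.
\end{Lem}

\begin{proof}
For each $0\le i\le k-2$, partition the patterns into classes according to their entries at positions $i$ and $i+1$. In total there are at most $\sum_i 3(2i+1)\le3k^2$ classes. It suffices to show that every pattern $p$ is lexicographically first or last in some class.

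We may assume that $p$ is not the only pattern. Choose a pattern $q\ne p$ whose common prefix with $p$ is longest, say positions $0,\dots,i$. Let $p'\ne p$ be any pattern that agrees with $p$ at $i$ and $i+1$, and let $j$ be the first position where $p'$ and $p$ differ. By the choice of $q$ we have $j\le i+1$, and therefore $0<j<i$. Since $p'[i]=q[i]$, Lemma~\ref{lem:cross} shows that the nonzero numbers
\[
p'[j]-q[j]=p'[j]-p[j]\qquad\text{and}\qquad p'[i+1]-q[i+1]=p[i+1]-q[i+1]
\]
have opposite signs. The sign of the first tells whether $p'$ precedes or follows $p$, and the second does not depend on $p'$. So all such $p'$ lie on the same side of $p$.
\end{proof}

\paragraph{Patterns of a walk.}
We now pass from faces to arbitrary walks, which may repeat vertices and cross themselves.

\begin{Lem}\label{lem:walk}
A walk $W$ of length $r\ge1$ in $G$ has at most $24r^2$ patterns.
\end{Lem}

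\begin{proof}
Let $T$ be a spanning tree of the subgraph traversed by $W$. Cut $G$ along $T$ to obtain $H$, $\pi$ and a facial cycle $C=(c_0,\dots,c_{k-1})$ with $k\le2r$. We claim that for all $u\in V(H)$ and $t\in V(T)$,
\begin{equation}\label{eq:min}
d_G(\pi(u),t)=\min_i\,\bigl\{d_H(u,c_i)+d_G(\pi(c_i),t)\bigr\}.
\end{equation}
Every term is at least the left side, because $\pi$ maps walks to walks of the same length. If $u=c_i$ for some $i$, then the $i$th term equals the left side. Otherwise $u=\pi(u)$ lies outside $T$. Follow a shortest $u$--$t$ path in $G$ until it first meets $T$. This prefix survives the cut as a path of $H$ from $u$ to some $c_i$, and the rest of the path leads from $\pi(c_i)$ to $t$ in $G$. So the $i$th term is at most the left side, proving~\eqref{eq:min}.

By~\eqref{eq:min}, the pattern of $u$ on $C$ in $H$ determines the distances in $G$ from $\pi(u)$ to the vertices of $W$, up to the common additive constant $d_H(u,c_0)$. It therefore determines the pattern of $\pi(u)$ on $W$. As $\pi$ is onto, Lemma~\ref{lem:face} bounds the number of patterns of $W$ by $6k^2\le24r^2$.
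\end{proof}

\section{\texorpdfstring{$O(n^{5/3})$}{O(n\^{}(5/3))} space distance oracle}\label{sec:oracle}

\paragraph{Preprocessing.}
Let $r=\lceil n^{1/3}\rceil$. Split an Euler tour of a spanning tree of $G$ into $O(n/r)$ walks, each of length between $1$ and $r$. We call these walks \emph{blocks}, and store:
\begin{enumerate}
\item for each vertex $t$, a block $W=(w_0,w_1,\dots)$ and an index $i$ with $w_i=t$;
\item for each block, each of its patterns, once, as an array;
\item in a table indexed by all vertices $s$ and all blocks $W=(w_0,w_1,\dots)$, the distance $d_G(s,w_0)$ and a pointer to the pattern of $s$ on $W$.
\end{enumerate}

\paragraph{Space analysis.}
Item~1 takes $O(n)$ space. By Lemma~\ref{lem:walk}, item~2 takes $O((n/r)\cdot r^2\cdot r)=O(nr^2)$. Item~3 takes $O(n^2/r)$. The total is $O(n^{5/3})$.

\paragraph{Query.}
Given $s$ and $t$, read $W$ and $i$ from item~1. Read $d_G(s,w_0)$ and the pointer to the pattern $p$ of $s$ on $W$ from item~3. Return $d_G(s,w_0)+p[i]$, which equals $d_G(s,t)$ by the definition of a pattern. This takes constant time, and Theorem~\ref{thm:main} is proved.\hfill$\square$

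\section{\texorpdfstring{$O(n^{3/2+\varepsilon})$}{O(n\^{}(3/2+epsilon))} space distance oracle}\label{sec:recursive}

The recursion of~\cite{FMW20} can also be run on blocks in place of regions. This gives the space bound noted in~\cite{FMW26}, again without separators.

\begin{Thm}\label{thm:rec}
For $0<\varepsilon\le1/2$, every undirected unweighted planar graph on $n$ vertices has an exact distance oracle with $O(n^{3/2+\varepsilon})$ space and $O(\log(1/\varepsilon))$ worst-case query time.
\end{Thm}

\paragraph{Preprocessing.}
Let $r_0>r_1>\dots>r_\ell=1$ be powers of two, chosen below, with $r_0=\Theta(\sqrt n)$. Extend the Euler tour by fewer than $r_0$ arbitrary steps so that $r_0$ divides its length. The \emph{level-$i$ blocks} are obtained by splitting this walk into walks of length $r_i$. For $i<\ell$, each is a concatenation of $r_i/r_{i+1}$ blocks of level $i+1$, its \emph{children}.

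For each vertex $t$, store the position of a step of the tour that leaves $t$. Store item~3 above for the level-$0$ blocks. For $i<\ell$, represent each pattern $p$ of a level-$i$ block $W$ by an array with one entry per child $W'$. If $W'$ starts at position $x$ of $W$, the entry holds the offset $p[x]$ and a pointer to the pattern $p'$ of $W'$ given by $p'[j]=p[x+j]-p[x]$. Any vertex with pattern $p$ on $W$ has pattern $p'$ on $W'$. Patterns at level $\ell$ are empty records.

\paragraph{Space analysis.}
Level $i$ has $O(n/r_i)$ blocks, each with $O(r_i^2)$ patterns by Lemma~\ref{lem:walk}. The space is therefore $O\bigl(n^2/r_0+n\sum_{i<\ell}r_i^2/r_{i+1}\bigr)$.

\paragraph{Query.}
Let $W_i$ be the level-$i$ block containing the step stored for $t$; its index is found by one division. Item~3 gives the distance from $s$ to the first vertex of $W_0$ and a pointer to the pattern of $s$ on $W_0$. Given these two data for $W_i$, adding one offset and following one pointer gives them for $W_{i+1}$. The first vertex of $W_\ell$ is $t$, so we obtain $d_G(s,t)$ in $O(\ell)$ time.

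\paragraph{Choosing parameters.}
Put $a=\lceil\frac12\log_2n\rceil$ and $b=\lceil\varepsilon\log_2n\rceil$. Let $e_0=0$ and $e_{i+1}=\lfloor3e_i/2\rfloor+b$. Let $\ell$ be the first index with $e_\ell\ge a$, and set $r_i=2^{\max\{0,\,a-e_i\}}$. Since $e_i\ge(3/2)^{i-1}b$ for $i\ge1$ and $a/b\le1/\varepsilon$, we have $\ell=O(\log(1/\varepsilon))$. Since $e_i\ge i$, for $i<\ell$ we have
\[
r_i^2/r_{i+1}\le2^{a+e_{i+1}-2e_i}\le2^{a+b-e_i/2}\le4n^{1/2+\varepsilon}\,2^{-i/2}.
\]
Summing over $i$ bounds the space by $O(n^{3/2+\varepsilon})$, which proves Theorem~\ref{thm:rec}.\hfill$\square$

\end{document}
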